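\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\title{Determining Every Pure State\\ with Quadratically Many Local Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum system of $n$ qubits is most easily measured one qubit at a time.
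Such an experiment reveals the sizes of the state's coefficients in a local basis, that is, a tensor product of orthonormal bases.
We ask how many local bases, fixed in advance, are needed to determine every pure state.
Earlier guarantees either exclude some states or use exponentially many bases.
We construct $n^2+n+1$ explicit local bases which determine every pure state, even among mixed states, and we show that $n+1$ local bases never suffice.
For real states and real bases, we find the exact answer, which is $n+1$.
The complex construction extends to subsystems of any dimension.
Our method adapts phaseless recovery with polarization.
Local bases cannot supply the full spark frames on which that technique relies, and we obtain a substitute by a necklace-splitting argument.
\end{abstract}

\section{Overview}

In quantum state tomography, one identifies an unknown state from the statistics of repeated measurements.
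For a system made of $n$ parts, a state is a positive semidefinite operator $\rho$ of unit trace on
\begin{equation*}
\calH=\bbC^{q_1}\otimes\cdots\otimes\bbC^{q_n},\qquad q_1,\ldots,q_n\geq2,
\end{equation*}
and the parts are called \emph{qubits} when every $q_i=2$.
Measuring in an orthonormal basis $B$ of $\calH$ reveals the probabilities
\begin{equation}
\label{eq.data}
\ip{\rho\varphi}{\varphi},\qquad \varphi\in B.
\end{equation}
The state is \emph{pure} if $\rho=xx^*$.
In this case the probabilities are $|\ip{x}{\varphi}|^2$, and so tomography amounts to recovering $x$ from phaseless measurements.

Each new basis requires a new configuration of the apparatus, and so we want to use few bases.
Also, a typical basis of $\calH$ can only be implemented with a large entangling circuit.
The bases which need no interaction or communication between the parts are the following:

\begin{defn}
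A \emph{local basis} of $\calH$ is an orthonormal basis of the form
\begin{equation*}
B_1\otimes\cdots\otimes B_n:=\{\varphi_1\otimes\cdots\otimes\varphi_n:\varphi_i\in B_i\},
\end{equation*}
where each $B_i$ is an orthonormal basis of $\bbC^{q_i}$.
A collection of bases \emph{distinguishes pure states} if no two distinct pure states have the same probabilities \eqref{eq.data} in every basis of the collection.
It \emph{determines pure states} if no pure state shares these probabilities with any other state, pure or not.
\end{defn}

Without locality, the number of bases is well understood.
In every dimension, there are four bases which distinguish pure states~\cite{CarmeliHST:15,Jaming:14,MondragonV:13} and five which determine them~\cite{CarmeliHKST:16}.
With locality, the known results are of two kinds.
Those of the first kind use few bases, but allow exceptions.
Pereira et al.~\cite{PereiraZD:22} and Verdeil and Deville~\cite{VerdeilD:23} recover $n$-qubit pure states from $2n+1$ local bases outside a set of measure zero, and numerical experiments on random states suggest that a handful of random local bases is typically enough~\cite{BaldwinDK:16}.
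The exceptions matter, since they include states of Greenberger--Horne--Zeilinger (GHZ) type, as we will see in Section~\ref{sec.limits}.

Results of the second kind apply to every pure state, but use exponentially many bases.
Standard tomography uses the $3^n$ Pauli bases.
Liu's restricted isometry theorem~\cite{Liu:11} reduces this to $\rmO(n^62^n)$, and Kech and Wolf~\cite{KechW:17} distinguish pure states with $\rmO(2^n)$ local observables.
To our knowledge, it has remained open whether polynomially many local bases can distinguish all pure states.
We answer this question:

\begin{thm}
\label{thm.main}
For every $n$, there are $n^2+n+1$ explicit local bases which determine the pure states of $n$ qubits.
More generally, at most $s^2+s+1$ local bases are needed to determine the pure states of $\bbC^{q_1}\otimes\cdots\otimes\bbC^{q_n}$, where $s:=\sum_{i=1}^n(q_i-1)$.
\end{thm}

For $20$ qubits, this is $421$ bases in a space of dimension greater than $10^6$.
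We will also show that $n$ qubits require at least $n+2$ local bases, and so locality rules out any constant number.
We do not close the gap between $n+2$ and $n^2+n+1$.
In the real case, however, our bounds meet:

\begin{thm}
\label{thm.real}
The smallest number of real local bases for which the magnitudes $|\ip{x}{\varphi}|$ determine every $x\in(\bbR^2)^{\otimes n}$ up to sign is exactly $n+1$.
Moreover, almost every choice of $n+1$ real local bases has this property.
\end{thm}

Our starting point is the polarization technique from Section~2.3 of Mixon's thesis~\cite{Mixon:12}, which was developed further in~\cite{AlexeevBFM:14}.
We review it in Section~\ref{sec.review}.
In Section~\ref{sec.limits}, we prove our lower bounds, and we observe that one ingredient of the technique, the full spark frame, is not available for local bases.
Section~\ref{sec.complement} provides a substitute, and this is the main new step of the paper.
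In Section~\ref{sec.recovery}, we combine the substitute with polarization to prove Theorem~\ref{thm.main}, and we give a reconstruction algorithm.

\section{A brief review of polarization}
\label{sec.review}

Throughout, inner products are linear in the first argument, $\omega_p:=e^{2\pi\rmi/p}$, and $E_p=\{e_t\}_{t\in\bbZ_p}$ denotes the identity basis of $\bbC^p$.

The technique of~\cite{Mixon:12} has two ingredients.
First, the product $\ip{x}{\varphi}\overline{\ip{x}{\varphi'}}$ is a linear combination of the four numbers $|\ip{x}{\varphi+\rmi^k\varphi'}|^2$.
This gives the relative phase between two coefficients, provided neither one is zero.
Second, the vectors $\varphi$ are taken from a \emph{full spark} frame in $\bbC^M$, meaning every $M$ of them span.
A nonzero signal then has at most $M-1$ zero coefficients, which is too few to stop relative phases from spreading through an expander graph.

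We will use the first ingredient in every prime dimension $p$.
For $a,b\in\{0,\ldots,p-1\}$, define $c_{a,b}\in\bbC^p$ by
\begin{equation*}
c_{a,b}:=\tfrac{1}{\sqrt2}\big(e_0+\rmi^{a+2b}e_1\big)\quad\mbox{if }p=2,
\qquad
c_{a,b}[t]:=\tfrac{1}{\sqrt p}\,\omega_p^{at^2+bt}\quad\mbox{if }p\mbox{ is odd}.
\end{equation*}
Each $C_{p,a}:=\{c_{a,b}\}_{b=0}^{p-1}$ is an orthonormal basis.
Together with $E_p$, these are the standard mutually unbiased bases, and the following form of the polarization identity is well known~\cite{WoottersF:89}:

\begin{lem}
\label{lem.polarization}
Let $p$ be prime.
Then for every $p\times p$ matrix $A$ and all distinct $r,t\in\bbZ_p$,
\begin{equation*}
A[r,t]=\sum_{a=0}^{p-1}\sum_{b=0}^{p-1}\ip{Ac_{a,b}}{c_{a,b}}\,c_{a,b}[r]\,\overline{c_{a,b}[t]}.
\end{equation*}
\end{lem}

\begin{proof}
When $p=2$ and $(r,t)=(0,1)$, the right-hand side is
\begin{equation*}
\frac14\sum_{k=0}^3\rmi^{-k}\Big(A[0,0]+A[1,1]+\rmi^kA[0,1]+\rmi^{-k}A[1,0]\Big)=A[0,1],
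\end{equation*}
and the case $(r,t)=(1,0)$ is similar.
When $p$ is odd, the coefficient of $A[r',t']$ on the right-hand side is
\begin{equation*}
\frac{1}{p^2}\sum_{a=0}^{p-1}\omega_p^{a(t'^2-r'^2-t^2+r^2)}\sum_{b=0}^{p-1}\omega_p^{b(t'-r'-t+r)}.
\end{equation*}
This is $1$ if both $t'-r'=t-r$ and $t'^2-r'^2=t^2-r^2$ in $\bbZ_p$, and it is $0$ otherwise.
Since $t-r\neq0$, these equations imply $t'+r'=t+r$, and hence $(r',t')=(r,t)$.
\end{proof}

In place of the second ingredient, we will use a condition due to Balan et al.~\cite{BalanCE:06}:

\begin{defn}
A finite sequence of vectors $\Phi$ has the \emph{complement property} if, whenever $\Phi$ is partitioned into two subsequences, at least one of them spans the space.
\end{defn}

Equivalently,
\begin{equation}
\label{eq.overlap}
\mbox{for all }x,y\neq0,\mbox{ there exists }\varphi\in\Phi\mbox{ such that }\ip{x}{\varphi}\ip{y}{\varphi}\neq0.
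\end{equation}
Indeed, a pair $x,y$ violates \eqref{eq.overlap} precisely when $\Phi$ can be partitioned into a part orthogonal to $x$ and a part orthogonal to $y$.
In words, the complement property permits a signal to have many zero coefficients, but it guarantees that any two nonzero signals can be compared somewhere.

\section{Limits on the number of local bases}
\label{sec.limits}

The difficulty with a local basis is that a single tensor factor of the signal can make half of the coefficients vanish.
Different factors can do this to different bases, which gives the following:

\begin{thm}
\label{thm.lower}
Consider $L$ local bases of $\bbC^{q_1}\otimes\cdots\otimes\bbC^{q_n}$.
\begin{itemize}
\item[(i)] If $L\leq n$, then their union does not have the complement property, and they do not distinguish pure states. The same holds for real bases and real states.
\item[(ii)] If every $q_i=2$ and $L\leq n+1$, then they do not distinguish pure states.
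\end{itemize}
\end{thm}

\begin{proof}
By adding bases, we may assume $L=n$ in (i) and $L=n+1$ in (ii).
For each $i\leq n$, let $u_i$ and $w_i$ be distinct members of the $i$th factor of the $i$th basis.
Then $u:=u_1\otimes\cdots\otimes u_n$ and $w:=w_1\otimes\cdots\otimes w_n$ are orthonormal, and for every unimodular $\zeta$,
\begin{equation}
\label{eq.ghz}
|\ip{u+\zeta w}{\varphi}|^2-|\ip{u-\zeta w}{\varphi}|^2
=4\,\mathrm{Re}\Big(\overline{\zeta}\,\ip{u}{\varphi}\overline{\ip{w}{\varphi}}\Big).
\end{equation}
If $\varphi$ belongs to the $i$th basis with $i\leq n$, then its $i$th factor is orthogonal to $u_i$ or to $w_i$, and so $\ip{u}{\varphi}\ip{w}{\varphi}=0$.
Considering \eqref{eq.overlap}, and taking $\zeta=1$ in \eqref{eq.ghz}, we have (i).
Note that $u$ and $w$ are real whenever the bases are.

For (ii), let $\varphi=\varphi_1\otimes\cdots\otimes\varphi_n$ range over the last basis.
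For each $i$, the two possible values of $\ip{u_i}{\varphi_i}\overline{\ip{w_i}{\varphi_i}}$ sum to $\ip{u_i}{w_i}=0$.
Thus, there is a single $\gamma\in\bbC$ such that $\ip{u}{\varphi}\overline{\ip{w}{\varphi}}=\pm\gamma$ for every such $\varphi$.
Choosing $\zeta$ with $\mathrm{Re}(\overline\zeta\gamma)=0$ makes \eqref{eq.ghz} vanish on all $n+1$ bases.
\end{proof}

The states $\frac{1}{\sqrt2}(u\pm\zeta w)$ are of GHZ type, and they are orthogonal to each other.
For two qubits, Carmeli et al.~\cite{CarmeliHST:15} prove the stronger statement that four local bases do not suffice.

This proof also shows that when $n\geq2$, a union of two or more local bases is never full spark.
Indeed, $u$ is orthogonal to at least half of the first basis and at least half of the second, which makes $\dim\calH$ vectors in a common hyperplane.
We therefore need a different way to control zero coefficients.

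\section{Local bases with the complement property}
\label{sec.complement}

In the previous section, we saw that the complement property requires at least $n+1$ local bases.
We now show that for qubits, this many suffice.
It is natural to try a dimension count, but $L$ local bases of $n$ qubits have only $\rmO(nL)$ parameters, whereas the signals have on the order of $2^n$.
Instead, we treat each partition of the measurement vectors separately, and we specialize the bases in a way that depends on the partition.

Fix primes $p_1,\ldots,p_n$, which need not be distinct, and write
\begin{equation*}
\calH_j:=\bbC^{p_1}\otimes\cdots\otimes\bbC^{p_j},
\qquad
G_j:=\bbZ_{p_1}\times\cdots\times\bbZ_{p_j},
\qquad
s_j:=\sum_{i=1}^j(p_i-1).
\end{equation*}
In particular, $\calH_0=\bbC$, the group $G_0$ is trivial, and $s_0=0$.
Our bases are built from the Vandermonde vectors
\begin{equation*}
v_p(z):=\tfrac{1}{\sqrt p}\,(1,z,\ldots,z^{p-1}).
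\end{equation*}
When $|z|=1$, the vectors $\{v_p(\omega_p^bz)\}_{b\in\bbZ_p}$ form an orthonormal basis of $\bbC^p$.
Given unimodular numbers $z_{\ell i}$, we therefore obtain local bases $V_{j,\ell}:=\{v_{\ell,b}\}_{b\in G_j}$ of $\calH_j$, where
\begin{equation}
\label{eq.vandermonde}
v_{\ell,b}:=v_{p_1}(\omega_{p_1}^{b_1}z_{\ell1})\otimes\cdots\otimes v_{p_j}(\omega_{p_j}^{b_j}z_{\ell j}).
\end{equation}
By convention, $V_{0,\ell}$ consists of the single vector $1\in\bbC$.

\begin{thm}
\label{thm.complement}
Suppose $L\geq1+s_n$, and suppose the unimodular numbers $\{z_{\ell i}:\ell\leq L,\ i\leq n\}$ are algebraically independent over $\bbQ$.
Then the union of $V_{n,1},\ldots,V_{n,L}$ has the complement property in $\calH_n$.
\end{thm}

Almost every choice of the $z_{\ell i}$'s is algebraically independent.
For an explicit choice, take
\begin{equation}
\label{eq.explicit}
z_{\ell i}:=e^{\rmi\sqrt{m_{\ell i}}},
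\end{equation}
where the $m_{\ell i}$'s are distinct primes.
The square roots of distinct primes are linearly independent over $\bbQ$, and the Lindemann--Weierstrass theorem~\cite{Baker:75} states that the exponentials of $\bbQ$-linearly independent algebraic numbers are algebraically independent.

The proof of Theorem~\ref{thm.complement} is an induction on $n$ that rests on two lemmas.
We say a set $\calS\subseteq\{1,\ldots,L\}\times G_j$ \emph{spans} if $\{v_{\ell,b}\}_{(\ell,b)\in\calS}$ spans $\calH_j$.
Write $p:=p_n$, and let $\one$ denote the all-ones vector in $\bbZ_p^L$.
Given $\calS\subseteq\{1,\ldots,L\}\times G_n$ and $h\in\bbZ_p^L$, define the \emph{slice}
\begin{equation*}
\calS_h:=\big\{(\ell,b)\in\{1,\ldots,L\}\times G_{n-1}:(\ell,(b,h_\ell))\in\calS\big\}.
\end{equation*}
That is, $h$ selects one outcome of the last subsystem in each basis.
Our first lemma is a specialization argument of the type used for secant varieties of Segre varieties~\cite{AboOP:09}.

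\begin{lem}
\label{lem.slices}
Suppose the $z_{\ell i}$'s are algebraically independent over $\bbQ$.
If there exists $h\in\bbZ_p^L$ such that $\calS_{h+t\one}$ spans for every $t\in\bbZ_p$, then $\calS$ spans.
\end{lem}

\begin{proof}
Consider the matrix with columns $\{v_{\ell,b}\}_{(\ell,b)\in\calS}$.
Its minors of order $\dim\calH_n$ are polynomials in the $z_{\ell i}$'s with algebraic coefficients.
Numbers which are algebraically independent over $\bbQ$ are also algebraically independent over the algebraic numbers.
It therefore suffices to show that one of these polynomials is nonzero, that is, that the columns span for \emph{some} choice of the parameters.

To this end, keep $z_{\ell i}$ for $i<n$, and replace $z_{\ell n}$ with $\omega_p^{-h_\ell}$.
For every $(\ell,b)\in\calS_{h+t\one}$, the column indexed by $(\ell,(b,h_\ell+t))$ becomes $v_{\ell,b}\otimes v_p(\omega_p^t)$.
By assumption, these columns span $\calH_{n-1}\otimes v_p(\omega_p^t)$.
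Since $\{v_p(\omega_p^t)\}_{t\in\bbZ_p}$ is a basis of $\bbC^p$, the columns together span $\calH_n$.
\end{proof}

By induction, we will know that each slice spans either for $\calS$ or for its complement.
To use Lemma~\ref{lem.slices}, we need the same alternative to hold for all $p$ shifts of some $h$.
The second lemma arranges this at the cost of $p-1$ bases.

\begin{lem}
\label{lem.necklace}
Let $p$ be prime, and take any $\calF\subseteq\bbZ_p^L$.
Then there exist $h\in\bbZ_p^L$ and $\calC\subseteq\{1,\ldots,L\}$ with $|\calC|\leq p-1$ for which one of the following holds:
\begin{itemize}
\item[(i)] $h+t\one\in\calF$ for every $t\in\bbZ_p$;
\item[(ii)] for every $t\in\bbZ_p$, some $g\in\bbZ_p^L\setminus\calF$ agrees with $h+t\one$ outside of $\calC$.
\end{itemize}
\end{lem}

Before proving this in general, we consider the case $p=2$, which is all that qubits require.
If some antipodal pair $\{h,h+\one\}$ lies in $\calF$, we have (i).
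If some antipodal pair avoids $\calF$, we have (ii) with $\calC=\emptyset$.
Otherwise, $\calF$ contains exactly one member of each antipodal pair.
Since the hypercube is connected, there are $h\notin\calF$ and $h'\in\calF$ which differ in a single coordinate $\ell$.
Neither $h$ nor $h'+\one$ lies in $\calF$, and so (ii) holds with $\calC=\{\ell\}$.

For odd $p$, we borrow the configuration space from Alon's necklace-splitting theorem~\cite{Alon:87}.
Let $J_p$ be the $p$-fold join of $\bbZ_p$.
A point $\xi\in J_p$ consists of nonnegative weights $\lambda_1,\ldots,\lambda_p$ with sum $1$ and labels $a_1,\ldots,a_p\in\bbZ_p$, where the label $a_k$ is ignored if $\lambda_k=0$.
We write $\xi+t$ for the result of adding $t$ to every label.

\begin{thm}[see \cite{BaranySS:81,Dold:83} and Chapter~6 of \cite{Matousek:03}]
\label{thm.borsuk}
Let $p$ be prime.
For every continuous $f\colon J_p\to\bbR$, there exists $\xi\in J_p$ such that $f(\xi+t)=f(\xi)$ for every $t\in\bbZ_p$.
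\end{thm}

To be clear, this is an instance of Dold's theorem, which forbids an equivariant map from an $m$-connected $\bbZ_p$-space to a free $\bbZ_p$-complex of dimension at most $m$.
If no such $\xi$ existed, then centering and normalizing $(f(\xi+t))_{t\in\bbZ_p}$ would map the $(p-2)$-connected space $J_p$ equivariantly to the unit sphere in the sum-zero hyperplane of $\bbR^p$.
This sphere has dimension $p-2$, and cyclic shifts act freely on it because $p$ is prime.

\begin{proof}[Proof of Lemma~\ref{lem.necklace}]
Given $\xi\in J_p$, cut $[0,L]$ into consecutive intervals of lengths $L\lambda_1,\ldots,L\lambda_p$, and label them $a_1,\ldots,a_p$.
For each $\ell$, let $\pi_\ell(a)$ be the length of the portion of $[\ell-1,\ell]$ with label $a$.
Each $\pi_\ell$ is a probability distribution on $\bbZ_p$ that depends continuously on $\xi$.
Let $P_\xi$ denote the product distribution on $\bbZ_p^L$, and note that $P_{\xi+t}$ is the translate of $P_\xi$ by $t\one$.

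Applying Theorem~\ref{thm.borsuk} to $f(\xi):=P_\xi(\calF)$ gives a $\xi$ for which $P_{\xi+t}(\calF)$ does not depend on $t$.
Take any $h$ in the support of $P_\xi$, and let $\calC$ be the set of $\ell$ for which $\pi_\ell$ is not a point mass.
For each $\ell\in\calC$, the open interval $(\ell-1,\ell)$ contains one of the $p-1$ cuts, and so $|\calC|\leq p-1$.
The support of $P_{\xi+t}$ contains $h+t\one$, and all of its members agree with $h+t\one$ outside of $\calC$.
If $P_\xi(\calF)=1$, then each of these supports lies in $\calF$, which gives (i).
Otherwise, each of them contains a point outside of $\calF$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.complement}]
We use induction on $n$.
When $n=0$, we have $L\geq1$ copies of $1\in\bbC$, and one part of any partition is nonempty.

For $n\geq1$, take any $\calS\subseteq\{1,\ldots,L\}\times G_n$, and apply Lemma~\ref{lem.necklace} with $p=p_n$ and
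\begin{equation*}
\calF:=\{g\in\bbZ_p^L:\calS_g\mbox{ spans}\}.
\end{equation*}
In case (i), Lemma~\ref{lem.slices} gives that $\calS$ spans.

In case (ii), write $\mathcal{R}:=(\{1,\ldots,L\}\setminus\calC)\times G_{n-1}$.
This set indexes at least $L-(p-1)\geq1+s_{n-1}$ of the bases $V_{n-1,\ell}$, and so the corresponding vectors have the complement property by the induction hypothesis.
Now fix $t\in\bbZ_p$, and take $g\notin\calF$ as in (ii).
Then
\begin{equation*}
\calS_{h+t\one}\cap\mathcal{R}=\calS_g\cap\mathcal{R}\subseteq\calS_g,
\end{equation*}
and $\calS_g$ does not span.
It follows that $\mathcal{R}\setminus\calS_{h+t\one}$ spans, and therefore so does the larger set $(\calS^\mathrm{c})_{h+t\one}$.
Since $t$ was arbitrary, Lemma~\ref{lem.slices} gives that $\calS^\mathrm{c}$ spans.
\end{proof}

For real signals, the complement property is equivalent to recovery up to sign~\cite{BalanCE:06}, and so we can already settle the real case:

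\begin{proof}[Proof of Theorem~\ref{thm.real}]
The lower bound is Theorem~\ref{thm.lower}(i).
For the upper bound, note that
\begin{equation*}
Rv_2(e^{\rmi\theta})=e^{\rmi\theta/2}\begin{bmatrix}\cos(\theta/2)\\ \sin(\theta/2)\end{bmatrix},
\qquad
R:=\frac{1}{\sqrt2}\begin{bmatrix}1&1\\ \rmi&-\rmi\end{bmatrix}.
\end{equation*}
Up to unimodular scalars, the unitary $R^{\otimes n}$ therefore sends $V_{n,\ell}$ to a real local basis, and every real local basis arises from some choice of the $z_{\ell i}$'s.
By Theorem~\ref{thm.complement}, the union $\Phi$ of almost any $n+1$ real local bases satisfies \eqref{eq.overlap}.
If real vectors $x$ and $y$ have $|\ip{x}{\varphi}|=|\ip{y}{\varphi}|$ for every $\varphi\in\Phi$, then $\ip{x-y}{\varphi}\ip{x+y}{\varphi}=0$ for every $\varphi\in\Phi$, and so $x=\pm y$.
\end{proof}

\section{Pure-state recovery with polarization}
\label{sec.recovery}

For complex signals, the complement property alone does not imply recovery, and so we return to polarization.
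Split $x\in\calH_n$ according to its last subsystem:
\begin{equation}
\label{eq.branches}
x=\sum_{t\in\bbZ_{p_n}}x_t\otimes e_t,\qquad x_t\in\calH_{n-1}.
\end{equation}
Suppose we have recovered each $x_t$ up to its own phase factor.
To align $x_r$ with $x_t$, it suffices to polarize at one vector $v$ which is orthogonal to neither.
Splitting by subsystems in this way also underlies~\cite{GrewalGHSS:26,PereiraZD:22,VerdeilD:23}.
What Theorem~\ref{thm.complement} adds is a short list of local bases, independent of $x$, that always contains such a $v$.

\subsection{The measurement design}

Take the $z_{\ell i}$'s from \eqref{eq.explicit}.
Let $\Phi_0$ consist of the single basis $\{1\}$ of $\calH_0$.
For $j\geq1$, let $\Phi_j$ consist of the following local bases of $\calH_j$:
\begin{itemize}
\item[(a)] $B\otimes E_{p_j}$, for each basis $B$ of $\Phi_{j-1}$;
\item[(b)] $V_{j-1,\ell}\otimes C_{p_j,a}$, for each $\ell\in\{1,\ldots,1+s_{j-1}\}$ and $a\in\{0,\ldots,p_j-1\}$.
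\end{itemize}
We write $\varphi\in\Phi_j$ when $\varphi$ belongs to one of these bases.
Since $p_j\leq2(p_j-1)=2(s_j-s_{j-1})$, the number of bases in $\Phi_n$ is
\begin{equation}
\label{eq.count}
1+\sum_{j=1}^np_j(1+s_{j-1})
\leq1+\sum_{j=1}^n\sum_{k=s_{j-1}+1}^{s_j}2k
=s_n^2+s_n+1.
\end{equation}
For qubits, we have $s_n=n$, and equality holds.

\begin{exmp}
For three qubits, abbreviate the Pauli eigenbases by $Z:=E_2$, $X:=C_{2,0}$ and $Y:=C_{2,1}$.
Then $\Phi_3$ consists of the thirteen bases
\begin{equation*}
\begin{array}{lll}
Z\otimes Z\otimes Z,&&\\
X\otimes Z\otimes Z,&\quad Y\otimes Z\otimes Z,&\\
V_{1,\ell}\otimes X\otimes Z,&\quad V_{1,\ell}\otimes Y\otimes Z,&\quad\ell=1,2,\\
V_{2,\ell}\otimes X,&\quad V_{2,\ell}\otimes Y,&\quad\ell=1,2,3.
\end{array}
\end{equation*}
The first row gives the sizes of the eight entries of $x$.
The next three rows align these entries in groups of two, four and eight, respectively.
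\end{exmp}

Following~\cite{CarmeliHKST:16,ChenDJJKSZ:13}, we analyze $\Phi_n$ through the eigenvalues of the operators that it fails to detect.
Eigenvalues are counted with multiplicity.

\begin{thm}
\label{thm.kernel}
Let $W$ be a self-adjoint operator on $\calH_n$ with at most one negative eigenvalue.
If $\ip{W\varphi}{\varphi}=0$ for every $\varphi\in\Phi_n$, then $W=0$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being immediate.
For $n\geq1$, put $p:=p_n$ and write
\begin{equation*}
W=\sum_{r,t\in\bbZ_p}W_{rt}\otimes e_r^{}e_t^*,
\end{equation*}
where the $W_{rt}$'s are operators on $\calH_{n-1}$ with $W_{tr}=W_{rt}^*$.
Having at most one negative eigenvalue means that $W$ is not negative definite on any two-dimensional subspace, and every compression of $W$ inherits this property.

Each diagonal block $W_{tt}$ is a compression of $W$.
The bases in (a) give
\begin{equation*}
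\ip{W_{tt}\varphi}{\varphi}=\ip{W(\varphi\otimes e_t)}{\varphi\otimes e_t}=0\qquad\forall\varphi\in\Phi_{n-1},
\end{equation*}
and so $W_{tt}=0$ by the induction hypothesis.
For $r\neq t$, it follows that
\begin{equation*}
\begin{bmatrix}0&W_{rt}\\W_{rt}^*&0\end{bmatrix}
\end{equation*}
is a compression of $W$.
Its nonzero eigenvalues are plus and minus the nonzero singular values of $W_{rt}$.
Hence $W_{rt}$ has rank at most one, say $W_{rt}=xy^*$.

Now take any $v\in V_{n-1,\ell}$ with $\ell\leq1+s_{n-1}$, and let $A$ be the $p\times p$ matrix with entries $A[r',t']:=\ip{W_{r't'}v}{v}$.
The bases in (b) give
\begin{equation*}
\ip{Ac_{a,b}}{c_{a,b}}=\ip{W(v\otimes c_{a,b})}{v\otimes c_{a,b}}=0\qquad\forall a,b.
\end{equation*}
By Lemma~\ref{lem.polarization}, we then have $0=A[r,t]=\ip{x}{v}\overline{\ip{y}{v}}$.
These vectors $v$ have the complement property by Theorem~\ref{thm.complement}, and so \eqref{eq.overlap} forces $x=0$ or $y=0$.
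Thus, every block of $W$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
First suppose every $q_i$ is prime, and take $p_i:=q_i$.
If a state $\rho$ has the same probabilities as $xx^*$ in every basis of $\Phi_n$, then $W:=\rho-xx^*$ satisfies $\ip{W\varphi}{\varphi}=0$ for every $\varphi\in\Phi_n$.
Also, $W$ has at most one negative eigenvalue, since $\ip{Wy}{y}\geq0$ for every $y\perp x$.
Theorem~\ref{thm.kernel} gives $\rho=xx^*$, and \eqref{eq.count} bounds the number of bases.

In general, identify each $\bbC^{q_i}$ with a tensor product of spaces of prime dimension.
A local basis for the finer factorization is also local for the original one.
Since $(a-1)+(b-1)\leq ab-1$ for positive integers $a$ and $b$, this refinement does not increase $s$.
\end{proof}

\subsection{Reconstruction and stability}

The above proof suggests a direct way to recover $x$ from the numbers $|\ip{x}{\varphi}|^2$.
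When $n=0$, output $|x|$.
Otherwise, with $x_t$ as in \eqref{eq.branches}, proceed as follows:
\begin{enumerate}
\item The bases in (a) provide the measurements of each $x_t$ in $\Phi_{n-1}$.
Recursively compute $\tilde x_t=\zeta_tx_t$, where the unimodular $\zeta_t$'s are unknown.
\item If every $\tilde x_t$ is zero, output $0$.
Otherwise, pick $r$ with $\tilde x_r\neq0$, and put $\gamma_t:=1$ whenever $t=r$ or $\tilde x_t=0$.
\item For each remaining $t$, search the bases $V_{n-1,\ell}$ with $\ell\leq1+s_{n-1}$ for a vector $v$ which is orthogonal to neither $\tilde x_r$ nor $\tilde x_t$, and compute
\begin{equation*}
\gamma_t:=\frac{\sum_{a,b}|\ip{x}{v\otimes c_{a,b}}|^2\,c_{a,b}[t]\,\overline{c_{a,b}[r]}}{\ip{\tilde x_t}{v}\overline{\ip{\tilde x_r}{v}}}.
\end{equation*}
\item Output $\sum_t\gamma_t\tilde x_t\otimes e_t$.
\end{enumerate}
The search in step 3 succeeds by Theorem~\ref{thm.complement}.
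By Lemma~\ref{lem.polarization}, the numerator there equals $\ip{x_t}{v}\overline{\ip{x_r}{v}}$, and so $\gamma_t=\zeta_r/\zeta_t$.
The output is therefore $\zeta_rx$.

For qubits, level $j$ of the recursion expands $2^{n-j+1}$ vectors of length $2^{j-1}$ in $j$ local bases.
Working one factor at a time, each expansion takes $\rmO(j2^j)$ operations.
The total cost is $\rmO(n^32^n)$ operations in exact arithmetic, which is within logarithmic factors of the length of $x$.

Theorem~\ref{thm.kernel} also implies stability, by a compactness argument as in~\cite{CarmeliHKST:16}.
Let $\mathcal{A}(W)$ denote the vector with entries $\ip{W\varphi}{\varphi}$ for $\varphi\in\Phi_n$.

\begin{cor}
\label{cor.stable}
There is a constant $K$, depending only on $\Phi_n$, such that
\begin{equation*}
\|\rho-xx^*\|_\mathrm{HS}\leq K\,\|\mathcal{A}(\rho)-\mathcal{A}(xx^*)\|
\end{equation*}
for every $x\in\calH_n$ and every positive semidefinite $\rho$.
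\end{cor}

\begin{proof}
The self-adjoint operators of unit Hilbert--Schmidt norm with at most one negative eigenvalue form a compact set.
By Theorem~\ref{thm.kernel}, $\|\mathcal{A}(W)\|$ has a positive minimum on this set, and we take $K$ to be its reciprocal.
\end{proof}

In particular, if the measurements of $xx^*$ are known to within $\varepsilon$, then any positive semidefinite $\rho$ that fits them to within $\varepsilon$ has error at most $2K\varepsilon$.
We have no useful estimate for $K$.
As such, our results concern the number of bases, and they do not bound the number of copies of the state that an experiment would consume.

As another consequence, the same bases identify quantum gates.
Recall that a \emph{channel} is a completely positive, trace-preserving linear map on operators.

\begin{cor}
There are $4n^2+2n+1$ pairs $(B,B')$ of local bases of $n$ qubits such that the transition probabilities $\ip{\Lambda(uu^*)w}{w}$, for $u\in B$ and $w\in B'$, determine every unitary channel $\Lambda$ among all channels.
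\end{cor}

\begin{proof}
A channel $\Lambda$ is determined by the $2n$-qubit state $\rho_\Lambda:=2^{-n}\sum_{r,t}e_r^{}e_t^*\otimes\Lambda(e_r^{}e_t^*)$, where $r$ and $t$ index the identity basis of $(\bbC^2)^{\otimes n}$.
This state is pure when $\Lambda$ is unitary.
Since
\begin{equation*}
\ip{\rho_\Lambda(\overline u\otimes w)}{\overline u\otimes w}=2^{-n}\ip{\Lambda(uu^*)w}{w},
\end{equation*}
it suffices to write each basis of $\Phi_{2n}$ in the form $\overline B\otimes B'$ and apply Theorem~\ref{thm.main}.
\end{proof}

To summarize, the number of local bases needed for the pure states of $n$ qubits lies between $n+2$ and $n^2+n+1$, whether we ask to distinguish these states or to determine them.
Our upper bound is quadratic because every level of the recursion pays for its own copy of Theorem~\ref{thm.complement}.
The real case needs only one copy, and the GHZ-type pairs behind our lower bound form a family with only $\rmO(n)$ parameters.
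We therefore expect the lower bound to have the correct order:

\begin{conj}
There is a universal constant $C$ such that, for every $n$, some collection of at most $Cn$ local bases determines the pure states of $n$ qubits.
\end{conj}

\end{document}
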